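\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\N}{N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\II}{\mathbb I}
\newcommand{\Om}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\E}{E_{(a,b,c)}}
\newcommand{\Et}{\widetilde E_{(a,b,c)}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}

\begin{document}

\title{A short construction of Hecke characters for some Frey $\Q$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
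\keywords{$\Q$-curves, Hecke characters, Fermat equations}
\subjclass[2020]{11D41, 11F80, 11R37}

\begin{abstract}
Pacetti and Villagra Torcomian study the equations $x^4+dy^2=z^p$ and
$x^2+dy^6=z^p$ by constructing a Hecke character $\chi$ of $\Q(\sqrt{-d})$,
with prescribed square and ramification, whose conjugate is a given quadratic
twist of $\chi$. We give a short proof of their existence theorem, based on
Hilbert's Theorem 90 and the product formula for the Hilbert symbol. It
involves no computation with global units or ideal classes, and it is the same
for all twists and all quadratic fields, real or imaginary. We also determine
the conductor of $\chi$ and the Nebentypus of the resulting newform.
\end{abstract}

\maketitle

\section*{Introduction}

The modular method attacks a generalized Fermat equation $Ax^p+By^q=Cz^r$ by
turning a putative solution into a Galois representation, and this into a
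newform lying in a space that can be computed. For the equations
\begin{equation}\label{eq:fermat}
x^4+dy^2=z^p\qquad\text{and}\qquad x^2+dy^6=z^p,
\end{equation}
the representations attached to a solution $(a,b,c)$ come respectively from
\[
\E: y^2=x^3+4ax^2+2(a^2+b\sqrt{-d})x,\qquad
\Et: y^2+6b\sqrt{-d}\,xy-4d(a+b^3\sqrt{-d})y=x^3 .
\]
These are $\Q$-curves over $K=\Q(\sqrt{-d})$, that is, they are isogenous to
their conjugates. Such curves were applied to the first equation in \cite{Ell}
($d=1$) and \cite{DJ} ($d=2,3$), and to the second in \cite{BC} ($d=1$) and
\cite{Kou} ($d=3$). By work of Ribet \cite{Rib}, made effective by Quer
\cite{Quer}, some twist of the representation of a $\Q$-curve extends to
$\Gal_\Q$. To locate the newform one must know how that twist ramifies.

This was achieved for all positive square-free $d$ by Pacetti and Villagra
Torcomian. Let $\psi_m$ be the character of $\Q(\sqrt m)/\Q$, and let
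$\tau\in\Gal_\Q$ be non-trivial on $K$. For $t=2$, and for $t$ a prime congruent
to $3$ modulo $4$, they write down a Dirichlet character $\varepsilon$. Their
main result \cite[Theorems 3.2 and 3.7]{PV} is the existence of a character
$\chi$ of $\Gal_K$, unramified outside an explicit set of primes, with
\begin{equation}\label{eq:goal}
\chi^2=\varepsilon\qquad\text{and}\qquad{}^\tau\chi=\chi\cdot\psi_{-t}
\qquad\text{on }\Gal_K .
\end{equation}
Their proof starts from a list of local characters found experimentally. It
checks the list against the global units, extends it along generators of the
class group, verifies consistency on the classes of order two, and finally
tests \eqref{eq:goal} on the generators. All this is done once for $t=2$ and
again for odd $t$. Real fields are treated for $t=2$ in \cite[Theorem 3.4]{PV}
and \cite[Theorem 2.1]{PV2}, through a further study of the fundamental unit.

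We deduce all these existence results from one statement,
Theorem~\ref{thm:main}, which holds for every $t$ and every quadratic field. The
idea is to use the second equation in \eqref{eq:goal} as the \emph{definition}
of $\chi$ on the id\`eles $\bar x/x$. Global compatibility then follows from
Hilbert's Theorem 90, and any extension to the remaining id\`eles works. The
only thing left to check is one sign at each prime,
$\varepsilon_p(-1)=(-d,t)_p$.

Several ingredients have precedents. The plan of defining $\chi$ on local units
and then extending it is that of \cite{PV}. Writing an anticyclotomic character
as ${}^\tau\chi/\chi$ by means of Theorem 90 is a standard device; see for
instance \cite[Lemma 5.31]{Hida}. The signs $\varepsilon_p(-1)$ are the
invariants through which Quer \cite{Quer} describes the splitting characters of
a $\Q$-curve. That ramification can be prescribed prime by prime is to be
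expected from Tate's theorem on lifting projective representations
\cite[\S6]{SerreW}. None of these results is used in our construction.

Section~\ref{sec:strategy} fixes notation and reformulates the problem.
Section~\ref{sec:character} contains the construction, its specialization to
the two theorems of \cite{PV}, and the conductor of $\chi$, where two values
listed in \cite{PV} need correcting. Section~\ref{sec:extension} applies the
result to the Frey curves. We do not revisit the exponents of the primes
dividing $2t$ in the level of the newform, which \cite{PV} obtains from Tate's
algorithm, nor the computations that solve \eqref{eq:fermat} for particular
values of $d$.

\section{General strategy}\label{sec:strategy}

Let $d\ne-1$ be a square-free integer of either sign, let $K=\Q(\sqrt{-d})$, and
let $t$ be a non-zero integer. We write $x\mapsto\bar x$ for conjugation and
$\N x=x\bar x$ for the norm, on $K$, on its id\`ele group $\II_K$, and on
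$K_v=K\otimes\Q_v$ for each place $v$ of $\Q$. Put
$U_p=(\Om_K\otimes\Z_p)^\times$ and let $U_\infty$ be the identity component of
$K_\infty^\times$. Then $U=\prod_vU_v$ is an open subgroup of $\II_K$.

Our Hecke characters have finite order, and we identify them with Galois
characters by class field theory. Restriction from $\Gal_\Q$ to $\Gal_K$ becomes
composition with $\N$, and the conjugate
${}^\tau\chi(\sigma)=\chi(\tau\sigma\tau^{-1})$ becomes $x\mapsto\chi(\bar x)$.
For an odd prime $p$, let $\delta_p$ be the Legendre symbol on $\Z_p^\times$.

We use the standard properties and values of the Hilbert symbol
\cite[Chapter III]{SerreC}. In particular it is symmetric and bimultiplicative,
$(\N x,-d)_v=1$ for $x\in K_v^\times$, and $\prod_v(a,b)_v=1$ for
$a,b\in\Q^\times$. As a character of $\II_\Q/\Q^\times$, $\psi_m$ is given by
$\psi_m(a)=\prod_v(a_v,m)_v$.

Consider the groups $T_v=\{\bar x/x: x\in K_v^\times\}$ and
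$T=\{\bar x/x:x\in\II_K\}$, whose elements have norm $1$, and their characters
\[
\lambda_v(\bar x/x)=(\N x,-t)_v,\qquad \lambda(\bar x/x)=\psi_{-t}(\N x).
\]
These are well defined: $\bar x/x$ determines $x$ up to a factor in
$\Q_v^\times$, respectively $\II_\Q$, and such a factor changes $\N x$ by a
square. The equation ${}^\tau\chi=\chi\cdot\psi_{-t}$ says exactly that
$\chi|_T=\lambda$. So we must solve the following.

\medskip
\noindent{\bf Problem:} Extend $\lambda$ to a Hecke character of $K$ with
prescribed square and ramification.
\medskip

We do so by repeated use of an elementary fact.

\begin{lemma}\label{lemma:glue}
Let $A$ and $B$ be subgroups of an abelian group $G$. Homomorphisms
$f:A\to\CC^\times$ and $g:B\to\CC^\times$ that agree on $A\cap B$ have a common
extension to $G$.
\end{lemma}

\begin{proof}
The rule $ab\mapsto f(a)g(b)$ defines a homomorphism on $AB$, which extends to
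$G$ because $\CC^\times$ is divisible.
\end{proof}

\section{Construction of the Hecke character}\label{sec:character}

Recall that $\II_\Q=\Q^\times\times\R_{>0}\times\prod_p\Z_p^\times$. A Hecke
character $\varepsilon$ of $\Q$ is thus specified by the restrictions of its
components $\varepsilon_p$ to $\Z_p^\times$, which can be chosen freely as long
as almost all are trivial. It is even when $\prod_p\varepsilon_p(-1)=1$. Fix
$\varepsilon$, of order a power of $2$, such that
\begin{equation}\label{eq:sign}
\varepsilon_p(-1)=(-d,t)_p\qquad\text{for every prime }p,
\end{equation}
and put $\omega=\varepsilon\psi_{td}$. Such an $\varepsilon$ always exists,
since each $\Z_p^\times$ has an odd character of $2$-power order. Call a
homomorphism $\theta_p:U_p\to\CC^\times$ \emph{admissible} if
\[
\theta_p=\omega_p\ \text{ on }\Z_p^\times\qquad\text{and}\qquad
\theta_p=\lambda_p\ \text{ on }U_p\cap T_p .
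\]

\begin{lemma}\label{lemma:local}
An admissible $\theta_p$ exists for every $p$, and $\theta_p=1$ is admissible if
$p\nmid 2td\cond(\varepsilon)$. Every admissible $\theta_p$ is continuous and
satisfies $\theta_p^2=\varepsilon_p\circ\N$.
\end{lemma}

\begin{proof}
We have $\Z_p^\times\cap T_p=\{\pm1\}$, where $-1=\bar x/x$ for $x=\sqrt{-d}$.
By \eqref{eq:sign},
\[
\omega_p(-1)=(-d,t)_p\,(-1,td)_p=(d,-t)_p=\lambda_p(-1).
\]
So Lemma~\ref{lemma:glue} gives a character of $K_p^\times$ whose restriction to
$U_p$ is admissible.

Let $p\nmid 2td\cond(\varepsilon)$. Then $\omega_p$ is trivial on $\Z_p^\times$.
If $\bar x/x=\N x/x^2$ is a unit, then $v_p(\N x)$ is even because $p$ is
unramified in $K$, so $(\N x,-t)_p=1$. Hence $\theta_p=1$ is admissible.

Finally, for $\theta_p$ admissible and $u\in U_p$,
\begin{equation}\label{eq:square}
\theta_p(u)^2=\frac{\theta_p(\N u)}{\theta_p(\bar u/u)}
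=\varepsilon_p(\N u)\,\frac{(\N u,td)_p}{(\N u,-t)_p}
=\varepsilon_p(\N u)\,(\N u,-d)_p=\varepsilon_p(\N u).
\end{equation}
Thus $\theta_p$ has finite order $n$, and it is continuous since the $n$-th
powers are open in $U_p$.
\end{proof}

\begin{thm}\label{thm:main}
Assume \eqref{eq:sign}, and choose an admissible $\theta_p$ for every $p$, with
$\theta_p=1$ if $p\nmid2td\cond(\varepsilon)$. There is a Hecke character $\chi$
of $K$, equal to $\theta_p$ on each $U_p$, such that:
\begin{enumerate}
\item $\chi^2=\varepsilon\circ\N$;
\item $\chi$ is unramified outside $2td\cond(\varepsilon)$, and at a prime $\p$
above an odd $p\mid d$ it is given on units by the character $\omega_p$ of
$(\Om_K/\p)^\times=\F_p^\times$, which is $\varepsilon_p\delta_p$ if $p\nmid t$;
\item ${}^\tau\chi=\chi\cdot(\psi_{-t}\circ\N)$;
\item $\chi|_{\II_\Q}=\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Define a continuous character of $U$ by $\theta(u)=\prod_p\theta_p(u_p)$.

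\smallskip
\noindent{\bf Compatibility:} Let $u=\bar x/x$ lie in $U\cap T$. Since
$u_\infty\in U_\infty$ we have $\N x_\infty>0$, and therefore
\[
\lambda(u)=\prod_p(\N x_p,-t)_p=\prod_p\theta_p(u_p)=\theta(u).
\]
So $\theta$ and $\lambda$ have a common extension $\chi_0$ to $UT$. Now let
$\alpha\in K^\times\cap UT$. The rational number $\N\alpha\in\N(U)$ is positive
and a unit at every prime, so it equals $1$. By Hilbert's Theorem 90,
$\alpha=\bar\beta/\beta$ with $\beta\in K^\times$. The product formula gives
$\chi_0(\alpha)=\psi_{-t}(\N\beta)=1$.

\smallskip
\noindent{\bf Extension:} By Lemma~\ref{lemma:glue}, $\chi_0$ extends to a
character of $\II_K$ trivial on $K^\times$. Let $\chi$ be any such extension. It
is continuous because $U$ is open, and (3) holds because $\chi|_T=\lambda$. It
agrees with $\omega$ on $\Q^\times$, $\R_{>0}$ and $\prod_p\Z_p^\times$, which
gives (4). Hence, as in \eqref{eq:square}, for all $x\in\II_K$,
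\[
\chi(x)^2=\frac{\chi(\N x)}{\chi(\bar x/x)}
=\varepsilon(\N x)\,\psi_{-d}(\N x)=\varepsilon(\N x).
\]
This proves (1) and shows that the order of $\chi$ is a power of $2$. For an odd
$p\mid d$ it follows that $\chi$ is trivial on the pro-$p$ group $1+\p$. As
$U_p=\Z_p^\times(1+\p)$, we get (2).
\end{proof}

\begin{remark}
Condition \eqref{eq:sign} is also necessary for (3) and (4): evaluate (3) at
$\sqrt{-d}\in K_p^\times$. Moreover, (3) determines $\chi$ up to a character of
$\Gal_\Q$ (compare \cite[Theorem 3.3]{PV}), because a $\tau$-invariant character
$\nu$ of $\Gal_K$ extends to $\Gal_\Q$ by sending $\tau$ to a square root of
$\nu(\tau^2)$.
\end{remark}

To recover the theorems of \cite{PV}, it remains to see that their characters
$\varepsilon$ satisfy \eqref{eq:sign}. In both cases below, $\varepsilon$ is
unramified at the odd primes not mentioned, and $\varepsilon_2$ is the unique
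character of $(\Z/4)^\times$ that makes $\varepsilon$ even. Since $t>0$, both
sides of \eqref{eq:sign} then have product $1$ over all primes. So \emph{it is
enough to check \eqref{eq:sign} at odd $p$}, and for $p\nmid2td$ both sides
are~$1$.

\subsection{The case $t=2$}\label{sec:t2}
For $i=1,3,5,7$, let $Q_i$ be the set of primes $p\mid d$ with
$p\equiv i\pmod8$.

\smallskip
\noindent{\bf The character $\varepsilon$:} On $\Z_p^\times$, it is $\delta_p$
for $p\in Q_3$ and any character of order $4$ for $p\in Q_5$.

\begin{thm}[{\cite[Theorems 3.2 and 3.4]{PV}, \cite[Theorem 2.1]{PV2}}]
\label{thm:t2}
There is a finite order character $\chi$ of $\Gal_K$, unramified outside
$2\prod_{p\in Q_1\cup Q_5\cup Q_7}p$, with $\chi^2=\varepsilon$ and
${}^\tau\chi=\chi\cdot\psi_{-2}$ on $\Gal_K$.
\end{thm}

\begin{proof}
For an odd $p\mid d$, both $\varepsilon_p(-1)$ and $(-d,2)_p=\delta_p(2)$ equal
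$-1$ exactly when $p\in Q_3\cup Q_5$. So Theorem~\ref{thm:main} applies. Its
character is unramified above $Q_3$, where $\varepsilon_p\delta_p=1$.
\end{proof}

\subsection{The case $t\equiv3\pmod4$}\label{sec:t3}
Let $t\equiv3\pmod 4$ be a prime. For signs $r,s$, let $Q_{rs}$ be the set of
primes $p\mid d$ with $p\nmid2t$, $\delta_p(-1)=r$ and $\delta_t(p)=s$.

\smallskip
\noindent{\bf The character $\varepsilon$:} On $\Z_p^\times$, it is $\delta_p$
for $p\in Q_{++}\cup Q_{-+}$ and any character of order $2^{v_2(p-1)}$ for
$p\in Q_{+-}$. On $\Z_t^\times$ it is $\delta_t^k$, where $(-1)^k=(-d,t)_t$. For
$d>0$ this is the character of \cite[\S3.2]{PV}, because
\[
(-d,t)_t=(-1)^{v_t(d)+1}\,\delta_t\bigl(d/t^{v_t(d)}\bigr)
=(-1)^{\#Q_{+-}+\#Q_{--}+v_t(d)+1}\,\delta_t(2)^{v_2(d)} .
\]

\begin{thm}[{\cite[Theorem 3.7]{PV} when $d>0$}]\label{thm:t3}
There is a finite order character $\chi$ of $\Gal_K$, unramified outside
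$2t\prod_{p\in Q_{+-}\cup Q_{--}}p$, with $\chi^2=\varepsilon$ and
${}^\tau\chi=\chi\cdot\psi_{-t}$ on $\Gal_K$.
\end{thm}

\begin{proof}
At $t$, condition \eqref{eq:sign} holds by definition. For $p\in Q_{rs}$,
quadratic reciprocity gives $(-d,t)_p=\delta_p(t)=rs=\varepsilon_p(-1)$. So
Theorem~\ref{thm:main} applies. Its character is unramified above
$Q_{++}\cup Q_{-+}$, where $\varepsilon_p\delta_p=1$.
\end{proof}

\subsection{The conductor}
The existence theorems are now proved, and Theorem~\ref{thm:main} gives the
conductor away from $2t$. At the remaining primes it can be read off from
admissibility.

\begin{prop}\label{prop:conductor}
In Theorems~\ref{thm:t2} and \ref{thm:t3} one can choose $\chi$ so that its
conductor exponent above $2$ is, respectively,
\[
\begin{cases}
5&\text{if }d\equiv1\pmod4,\\
3&\text{if }d\equiv3\pmod8,\\
3\text{ and }0&\text{if }d\equiv7\pmod8,\\
4&\text{if }d\equiv6\pmod8,\\
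3&\text{if }d\equiv10\pmod{16},\\
0&\text{if }d\equiv2\pmod{16},
\end{cases}
\qquad\qquad
\begin{cases}
0&\text{if }d\equiv3\pmod4,\\
2&\text{if }d\equiv1\pmod4,\ t\equiv3\pmod8,\\
0&\text{if }d\equiv1\pmod4,\ t\equiv7\pmod8,\\
5&\text{if }2\mid d.
\end{cases}
\]
For odd $t$, one can moreover take $\chi|_{U_t}$ equal to $(\delta_t,1)$, of
order $4$, or equal to $\varepsilon_t$, according as $t$ is split, inert or
ramified in $K$.
\end{prop}

\begin{proof}
If $p\in\{2,t\}$ splits, then $-d$ is a square in $\Q_p$ and $\varepsilon_p$ is
trivial on units, so $\theta_p(u_1,u_2)=(u_1,-t)_p$ is admissible. If $t$ is odd
and inert, then $\theta_t^2=\delta_t\circ\N$ has order $2$. If $t$ is odd and
ramified, then $\omega_t=\varepsilon_t$ on units.

Suppose that $2$ does not split, and write $(2)=\p^e$ in $K_2$. By Hensel's
lemma, every element of $1+4\p$ is the square of some $u\in1+2\p$. As
$\N u\equiv1\pmod4$, equation \eqref{eq:square} shows that $\theta_2$ is trivial
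on $1+4\p=1+\p^{2e+1}$. Furthermore,
\[
\theta_2(5)=(-1)^{v_2(td)},\qquad\theta_2(-1)=(d,-t)_2,
\]
and these two values determine $\omega_2$ on $\Z_2^\times$.
\begin{itemize}
\item If $v_2(td)=1$, the exponent is $2e+1$, since $5\in1+\p^{2e}$.

\item If $td$ is odd, then $\omega_2$ is trivial on $\Z_2^\times$ and
$\lambda_2(\bar x/x)=(2,-t)_2^{v_2(\N x)}$. So $\theta_2=1$ is admissible unless
$e=2$ and $t\equiv3\pmod8$. In that case the non-trivial character of
$(\Om_K/2)^\times$ is admissible, because $\bar x/x\equiv1\pmod2$ holds for units
$x$ and fails for the uniformizer $x=1+\sqrt{-d}$.

\item If $t=2$ and $2\mid d$, put $x=1+\sqrt{-d}$. For $n=4,3,2$, the group
$(1+\p^n)/(1+\p^{n+1})$ is generated by $5$, $\bar x/x$ and $-1$ respectively.
On these, $\theta_2$ takes the values $1$, $(1+d,-2)_2$ and $(d,-2)_2$. So the
exponent is $4$ for $d\equiv6\pmod8$ and $3$ for $d\equiv10\pmod{16}$. For
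$d\equiv2\pmod{16}$ we have $K_2=\Q_2(\sqrt{-2})$, so $\lambda_2=1$ and
$\theta_2=1$ is admissible.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
These values agree with the remarks following Theorems 3.2 and 3.7 of \cite{PV},
except when $t=2$ and $d\equiv5,6\pmod8$, where the exponent $3$ is listed. No
character with ${}^\tau\chi=\chi\cdot\psi_{-2}$ has that exponent. Indeed, take
$x=1+2\sqrt{-d}$ in the first case and $x=1+\sqrt{-d}$ in the second. Then
$\lambda_2(\bar x/x)=-1$, while $\bar x/x$ lies in $1+\p^4$, respectively
$1+\p^3$. The existence theorems are unaffected. However, the exponent enters
the computation of the power of $2$ in the level in \cite[Theorem 4.2]{PV},
which should be re-examined for $d\equiv5\pmod8$.
\end{remark}

\section{Extension and Nebentypus}\label{sec:extension}

Let $t>0$, and let $E/K$ be an elliptic curve with a non-zero invariant
differential $\eta$ defined over $K$. Write $\bar E,\bar\eta$ for their
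conjugates. We consider the following property:
\begin{equation}\label{eq:isogeny}
\text{there is an isogeny }\mu:\bar E\to E\text{ over }\overline\Q
\text{ with }\mu^*\eta=\sqrt{-t}\,\bar\eta .
\end{equation}

\begin{lemma}\label{lemma:frey}
The curve $\E$ satisfies \eqref{eq:isogeny} with $t=2$, and $\Et$ satisfies it
with $t=3$.
\end{lemma}

\begin{proof}
As in \cite[\S2]{PV}, let $E'$ be the quotient of the curve $E$ by the subgroup
generated by $(0,0)$. We use V\'elu's model \cite{Velu}, for which the quotient
map preserves the standard differential. It suffices to show that its invariants
are $c_4'=t^2\bar c_4$ and $c_6'=-t^3\bar c_6$. For then $E'\simeq\bar E$, the
map $E\to\bar E$ scales differentials by $\pm\sqrt{-t}$, and we take its
conjugate, up to sign.

The first curve is $y^2=x^3+Ax^2+Bx$ with $A\in\Q$ and $A^2=4(B+\bar B)$. After a
translation, $E'$ is $y^2=x^3-2Ax^2+4\bar Bx$, and the claim is clear. The second
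curve is $y^2+a_1xy+a_3y=x^3$ with $\bar a_1=-a_1$ and $\bar a_3=a_3-a_1^3/27$.
Here the claim follows by substitution in
\begin{align*}
c_4&=a_1^4-24a_1a_3,& c_6&=-a_1^6+36a_1^3a_3-216a_3^2,\\
c_4'&=a_1^4+216a_1a_3,& c_6'&=-a_1^6+540a_1^3a_3+5832a_3^2.\qedhere
\end{align*}
\end{proof}

The next argument is Ribet's descent \cite{Rib}, written on the Tate module.
Property (4) of $\chi$ identifies the determinant for both signs of $d$ at once;
for real fields this is done in \cite{PV2} by a computation with $3$-torsion
points. Let $\rho_{E,\ell}$ be the $\ell$-adic representation of $E$, with
coefficients in $\overline\Q_\ell$, and let $\cyc$ be the cyclotomic character.

\begin{thm}\label{thm:extension}
Let $E$ satisfy \eqref{eq:isogeny}, and let $\varepsilon,\chi$ be as in
Theorem~\ref{thm:main}. Then $\rho_{E,\ell}\otimes\chi$ extends to a
representation $\tilde\rho$ of $\Gal_\Q$ with determinant $\varepsilon\cyc$. It
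is attached to a newform of weight $2$ and Nebentypus $\varepsilon$.
\end{thm}

\begin{proof}
Write $\rho=\rho_{E,\ell}$ and $\psi=\psi_{-t}$. An isogeny in characteristic
zero is determined by its action on differentials. Hence
${}^\sigma\mu=\psi(\sigma)\mu$ for $\sigma\in\Gal_K$, and
$\mu\circ{}^\tau\mu=-t\psi(\tau)$; in particular $\deg\mu=t$. The operator
$M:P\mapsto\mu(\tau P)$ on the Tate module of $E$ therefore satisfies
\[
M\rho(\sigma)M^{-1}=\psi(\sigma)\rho(\tau\sigma\tau^{-1}),\qquad
M^2=-t\psi(\tau)\rho(\tau^2),\qquad\det M=t\,\cyc(\tau),
\]
the last equality coming from the Weil pairing. The inclusion
$\II_\Q\subset\II_K$ corresponds to the transfer map, which sends $\tau$ to
$\tau^2$. So (4) gives $\chi(\tau^2)=\omega(\tau)=-\varepsilon(\tau)\psi(\tau)$.
Put $\tilde\rho(\tau)=\sqrt{\varepsilon(\tau)/t}\,M$. Its square is
$(\rho\otimes\chi)(\tau^2)$, and by (3) it conjugates
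$(\rho\otimes\chi)(\sigma)$ into $(\rho\otimes\chi)(\tau\sigma\tau^{-1})$. This
defines the extension. Its determinant equals $\varepsilon\cyc$ at $\tau$ by
construction, and on $\Gal_K$ by (1).

Modularity is standard. If $E$ has no complex multiplication, it is a quotient
over $\overline\Q$ of the abelian variety of a weight $2$ newform, by
\cite[Theorems 4.4 and 6.1]{Rib} and Serre's conjecture \cite{KW}. On an open
normal subgroup of $\Gal_\Q$, $\tilde\rho$ is then irreducible and isomorphic to
the representation of such a newform. By Schur's lemma the two differ by a
finite order twist. If $E$ has complex multiplication by a field $F$, then
$\tilde\rho$ permutes the two eigenlines of $F$ through $\Gal(F/\Q)$. It is thus
induced from a character of $\Gal_F$ that agrees on an open subgroup with the
Gr\"ossencharakter of $E$, and the newform is the corresponding theta series.
\end{proof}

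\begin{coro}
Let $(a,b,c)$ be a solution of one of the equations \eqref{eq:fermat}, with
$a$, $db$, $c$ non-zero and pairwise coprime. Take $\varepsilon$ as in
\S\ref{sec:t2} for $\E$, and as in \S\ref{sec:t3} with $t=3$ for $\Et$. The part
prime to $2t$ of the level of the newform in Theorem~\ref{thm:extension} is,
respectively,
\[
\prod_{q\mid c,\ q>2}q\ \prod_{q\in Q_3}q\prod_{q\in Q_1\cup Q_5\cup Q_7}q^2
\qquad\text{and}\qquad
\prod_{q\mid c,\ q>3}q\ \prod_{q\mid d,\ q>3}q^2 .
\]
\end{coro}

\begin{proof}
Let $\q$ lie above $q\nmid2t$. The representations form compatible systems, so
we may take $\ell=2$. The exponent of $q$ in the level is the conductor exponent
of $\tilde\rho$ at $q$ \cite{Car}. In the notation of Lemma~\ref{lemma:frey},
the pair $(\Delta,c_4)$ is
\[
\bigl(64B^2\bar B,\ 16(B+4\bar B)\bigr),\qquad\text{respectively}\qquad
\bigl(-27a_3^3\bar a_3,\ 3a_1(a_3-9\bar a_3)\bigr).
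\]
Suppose $q\nmid d$. Then $K$ and $\chi$ are unramified at $q$, so the exponent is
that of the curve at $\q$. If $q\nmid c$, the reduction is good. If $q\mid c$,
then $\q$ divides exactly one of $B,\bar B$ (respectively $a_3,\bar a_3$), and
the reduction is multiplicative.

Suppose $q\mid d$. Then $\E$ has good reduction, so the inertia group at $\q$
acts in $\tilde\rho$ by the tame character $\varepsilon_q\delta_q$. The exponent
is $2$ unless $q\in Q_3$. In that case the inertia group at $q$ acts through a
group of order $2$ with non-trivial determinant, and the exponent is $1$. The
curve $\Et$ has $v_\q(\Delta)=8$ and $v_\q(c_4)\ge3$, so inertia at $\q$ acts on
its Tate module by two characters of order $3$. These remain non-trivial after
twisting by $\chi$, whose order is a power of $2$, and the exponent is $2$.
\end{proof}

\begin{thebibliography}{Que00}

\bibitem[BC12]{BC} M.~A. Bennett and I.~Chen, \emph{Multi-Frey $\Q$-curves and
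the Diophantine equation $a^2+b^6=c^n$}, Algebra Number Theory \textbf{6}
(2012), 707--730.

\bibitem[Car86]{Car} H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques
associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{19} (1986), 409--468.

\bibitem[DJ09]{DJ} L.~Dieulefait and J.~Jim\'enez Urroz, \emph{Solving
Fermat-type equations via modular $\Q$-curves over polyquadratic fields},
J. Reine Angew. Math. \textbf{633} (2009), 183--195.

\bibitem[Ell04]{Ell} J.~S. Ellenberg, \emph{Galois representations attached to
$\Q$-curves and the generalized Fermat equation $A^4+B^2=C^p$}, Amer. J. Math.
\textbf{126} (2004), 763--787.

\bibitem[Hid06]{Hida} H.~Hida, \emph{Hilbert modular forms and Iwasawa theory},
Oxford University Press, 2006.

\bibitem[KW09]{KW} C.~Khare and J.-P. Wintenberger, \emph{Serre's modularity
conjecture (I), (II)}, Invent. Math. \textbf{178} (2009), 485--504, 505--586.

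\bibitem[Kou20]{Kou} A.~Koutsianas, \emph{On the generalized Fermat equation
$a^2+3b^6=c^n$}, Bull. Hellenic Math. Soc. \textbf{64} (2020), 56--68.

\bibitem[PV22]{PV} A.~Pacetti and L.~Villagra Torcomian, \emph{$\Q$-curves,
Hecke characters and some Diophantine equations}, Math. Comp. \textbf{91}
(2022). References are to the arXiv version, arXiv:2007.11486.

\bibitem[PV23]{PV2} A.~Pacetti and L.~Villagra Torcomian, \emph{$\Q$-curves,
Hecke characters and some Diophantine equations II}, Publ. Mat. \textbf{67}
(2023). References are to the arXiv version, arXiv:2103.06965.

\bibitem[Que00]{Quer} J.~Quer, \emph{$\Q$-curves and abelian varieties of
$\mathrm{GL}_2$-type}, Proc. London Math. Soc. \textbf{81} (2000), 285--317.

\bibitem[Rib04]{Rib} K.~A. Ribet, \emph{Abelian varieties over $\Q$ and modular
forms}, in Modular curves and abelian varieties, Progr. Math. \textbf{224},
Birkh\"auser, 2004, 241--261.

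\bibitem[Ser73]{SerreC} J.-P. Serre, \emph{A course in arithmetic}, Graduate
Texts in Mathematics \textbf{7}, Springer, 1973.

\bibitem[Ser77]{SerreW} J.-P. Serre, \emph{Modular forms of weight one and
Galois representations}, in Algebraic number fields (Durham, 1975), Academic
Press, 1977, 193--268.

\bibitem[V\'el71]{Velu} J.~V\'elu, \emph{Isog\'enies entre courbes elliptiques},
C. R. Acad. Sci. Paris S\'er. A \textbf{273} (1971), 238--241.

\end{thebibliography}

\end{document}
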